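\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Kb}{\mathbb K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Es}{\mathsf E}
\newcommand{\af}{\mathfrak a}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\qf}{\mathfrak q}
\newcommand{\uf}{\mathfrak u}
\newcommand{\sof}{\mathfrak{so}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
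\DeclareMathOperator{\Spin}{Spin}

\title[Integrability and the wavefront condition]
{Integrability of matrix coefficients and the wavefront condition on a homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $L^p$-integrability of matrix coefficients passes from a real reductive group $G$ to a unimodular algebraic homogeneous space $Z=G/H$ if and only if $Z$ is real spherical and wavefront. If this is asked of unitary representations only, which is property (I), then $Z$ must still be real spherical with $H$ reductive. We disprove the conjecture that these two conditions suffice, and we prove property (I) for four spaces which are not wavefront.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an algebraic real reductive group and $Z=G/H$ an algebraic homogeneous space with base point $z_0$. Our only standing assumption is that $Z$ is unimodular, that is, it has an invariant measure. Let $V$ be an irreducible Harish-Chandra module with smooth globalization $(\pi,V^\infty)$, and let $\eta$ be an $H$-fixed element of the continuous dual $V^{-\infty}$. The generalized matrix coefficients
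$$m_{v,\eta}(g\cdot z_0)=\eta(\pi(g^{-1})v)\qquad(v\in V^\infty)$$
descend to $Z_\eta:=G/H_\eta$, where $H_\eta$ is the stabilizer of $\eta$. We ask when they inherit the integrability of the ordinary matrix coefficients.

Let $1\le p<\infty$ and let $G_V$ be the kernel of $\pi$. We call $V$ {\it $p$-integrable} if its $K$-finite matrix coefficients lie in $L^p(G/G_V)$. We call the pair $(V,\eta)$ {\it $p$-integrable} if $Z_\eta$ is unimodular and $m_{v,\eta}\in L^p(Z_\eta)$ for all $v\in V^\infty$. Every unitarizable $V$ is $p$-integrable for some $p$, by \cite{HM} and \cite{CM}. The space $Z$ has {\it property (I)} if every pair $(V,\eta)$ with $V$ unitarizable is $p$-integrable for some $p$.

Property (I) was introduced by Kr\"otz, Sayag and Schlichtkrull \cite{KSS0} for use in lattice counting, see also \cite{KSS2}. They conjectured that it holds whenever $H$ is reductive and $Z$ is {\it real spherical}, meaning that a minimal parabolic subgroup has an open orbit. Knop, Kr\"otz, Sayag and Schlichtkrull \cite[Thm.~7.6]{KKSS} proved this under the further hypothesis that $Z$ is {\it wavefront}, meaning that its compression cone is the image of the negative Weyl chamber. We know of no later result which removes this hypothesis or shows that it is needed.

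Our first theorem extends their result to an equivalence.

\begin{theorem}\label{thmA}
The following are equivalent for a unimodular algebraic homogeneous space $Z$. In {\rm(2)--(4)}, $V$ ranges over the irreducible Harish-Chandra modules, $\eta$ over $(V^{-\infty})^H$, and $p$ over $[1,\infty)$.
\begin{enumerate}
\item $Z$ is real spherical and wavefront.
\item If $V$ is $p$-integrable, then $(V,\eta)$ is $p$-integrable.
\item If $V$ is $p$-integrable, then $(V,\eta)$ is $p'$-integrable for some $p'$.
\item If $V$ is $p$-integrable, then all $m_{v,\eta}$ are bounded.
\end{enumerate}
\end{theorem}

The group case shows that the exponent in (2) cannot be lowered in general. For unitary representations the answer is different. The conjecture of \cite{KSS0} is false, and yet the wavefront condition is not necessary.

\begin{theorem}\label{thmB}\
\begin{enumerate}
\item If a unimodular algebraic homogeneous space $G/H$ has property {\rm(I)}, then it is real spherical and $H$ is reductive.
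\item For $n\ge2$ the space $\Sp(n,\R)/(\SO(2)\times\Sp(n-1,\R))$ is real spherical, with $H$ reductive and self-normalizing, but does not have property {\rm(I)}. For $n\ge3$ some irreducible unitary representation has an unbounded generalized matrix coefficient on it.
\item The following spaces have property {\rm(I)} and are not wavefront:
\begin{gather*}
\Spin(8,\C)/G_2(\C),\qquad \Spin(9,\C)/\Spin(7,\C),\\
\Spin(4,4)/G_2(\R),\qquad \Spin(5,4)/\Spin(4,3).
\end{gather*}
Here $G_2(\R)$ is split, and $\Spin(7)$ is embedded by its spin representation.
\end{enumerate}
\end{theorem}

We do not classify the spaces with property (I). For instance, we leave open the case of $\SO(2n+1,\C)/\GL(n,\C)$ with $n\ge3$. For simple groups, however, unitary representations do characterize wavefront spaces once $Z_\eta$ is replaced by $Z$, see Theorem \ref{simple}.

The implication $(1)\Rightarrow(2)$ of Theorem \ref{thmA} is proved in Section \ref{bounds}. It could also be derived from \cite[Thm.~6.3]{KKSS}, but the argument given here is uniform in the representation and avoids the Casselman comparison theorem. The converse implications are proved in Sections \ref{necessary} and \ref{wavefront} with functionals built from powers of regular functions on $Z$. Section \ref{beyond} treats the examples, the positive ones by means of Howe's notion of rank.

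\section{Homogeneous spaces}

We take $G$ to be an open subgroup of the real points of a connected reductive group $G_\C$, and $H$ to be open in $G\cap H_\C$ for an algebraic subgroup $H_\C$ defined over $\R$. Gothic letters denote Lie algebras. We fix a minimal parabolic subgroup $P=MAN$ and an Iwasawa decomposition $G=NAK$. As usual $\overline N$ is opposite to $N$, $\rho$ is the half sum of the positive roots, and $A^-=\exp\af^-$ is the closed negative chamber. For a parabolic subgroup $Q=LU\supset P$ with $A\subset L$, let $\rho_\uf$ be the half sum of the roots in $\uf$, and let $L_{\rm n}$ be the product of the non-compact simple factors of $L$.

\subsection{Eigenfunctions of $P$}

The variety $G_\C/H_\C$ is quasi-affine. Indeed, by unimodularity the identity component of $H_\C$ fixes a generator of $\bigwedge^{\dim\hf}\hf$ in $\bigwedge\gf_\C$, and it is normal in the stabilizer of that vector.

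Let $\Pc$ be the set of regular functions $f\neq0$ on $G_\C/H_\C$ which are non-negative on $Z$ and satisfy
$$f(man\cdot z)=a^{\lambda_f}f(z)$$
for some $\lambda_f\in\af^*$. This set is closed under products, and the $\lambda_f$ are rational and antidominant. Let $Q=LU\supset P$ be the parabolic subgroup such that the roots of $L$ are those orthogonal to all $\lambda_f$. Each $f\in\Pc$ is then a $Q$-eigenfunction.

\begin{lemma}\label{rho}
The span of the $\lambda_f$ contains $\rho_\uf$.
\end{lemma}

\begin{proof}
We use Knop's moment map as in \cite[Sect.~2]{KKS}. Choose $f_0\in\Pc$ whose weight $\lambda$ is orthogonal to no root of $\uf$. The logarithmic derivative of $f_0$ along $\gf$ is a $Q$-equivariant map from $\{f_0\neq0\}$ to $\lambda+\qf^\perp\subset\gf^*$, and $U$ acts simply transitively on the target. Hence $\{f_0\ne0\}\simeq U\times Y$, where the fibre $Y$ over $\lambda$ is $L$-stable.

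Let $\varphi\in\R[Y]$ be an $A$-eigenfunction fixed by $N\cap L$, extended $U$-invariantly. Then $f_0^k\int_M\varphi(m\,\cdot)^2dm\in\Pc$ for large $k$. Thus the weight of $\varphi$ lies in the span of the $\lambda_f$, and is orthogonal to the roots of $L$. It follows that $L_{\rm n}$ acts trivially on $\R[Y]$, and then that all weights of $\R[Y]$ lie in this span. If $X\in\af$ is killed by all $\lambda_f$, it therefore fixes every $y\in Y$. It acts on $T_yZ=\uf\oplus T_yY$ with trace $2\rho_\uf(X)$, which is zero by unimodularity.
\end{proof}

\subsection{Real spherical spaces}

In this subsection $Z$ is real spherical and $PH$ is open. We collect some facts from \cite{KKS}, \cite[Sects.~2--4]{KKSS} and \cite[Sect.~3]{KKS2}. The group $Q$ is the adapted parabolic subgroup, and we choose $A$ so that $L_{\rm n}\subset Q\cap H\subset L$. The $\lambda_f$ span the dual of $\af_Z=\af/\af\cap\hf$. The compression cone is
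$$\af_Z^-=\{X\in\af_Z\mid \sigma(X)\le0\text{ for all }\sigma\in S\},$$
where the spherical roots $\sigma\in S$ are non-negative combinations of positive roots. They are linearly independent and have pairwise non-positive inner products, since $\af_Z^-$ is a chamber of the little Weyl group \cite{KK,KuS}. The edge $\af_{Z,E}=\af_Z^-\cap(-\af_Z^-)$ normalizes $\hf$. The space is wavefront if $\af_Z^-$ is the image of $\af^-$. Symmetric spaces are wavefront.

There is a polar decomposition
\begin{equation}\label{polar}
Z=\Omega A_Z^-F\cdot z_0,
\end{equation}
with $\Omega$ compact, $F\ni1$ finite, and $PxH$ open for $x\in F$. For a compact neighborhood $B$ of $1$ and $f\in\Pc$ put
$${\bf v}(z)=\vol_Z(Bz),\qquad w_f(z)=\max_{k\in K}f(kz).$$
Then, uniformly for $\omega\in\Omega$, $a\in A_Z^-$ and $x\in F$,
\begin{equation}\label{growth}
{\bf v}(\omega ax\cdot z_0)\asymp a^{-2\rho_\uf},\qquad
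w_f(\omega ax\cdot z_0)\asymp a^{\lambda_f},
\end{equation}
by \cite[Prop.~4.3, Lemma~3.1]{KKSS}. The second estimate is stated there for those $f$ which vanish off the open $P_\C$-orbit. The general case follows from $w_{ff'}\asymp w_fw_{f'}$.

\begin{lemma}\label{reductive}
If $\rho_\uf$ vanishes on $\af_{Z,E}$, then $\inf{\bf v}>0$ and $H$ is reductive. This applies in particular if $Z$ is wavefront.
\end{lemma}

\begin{proof}
The dominant weight $\rho_\uf$ lies in the span of $S$ and has non-negative inner product with each $\sigma\in S$. As the elements of $S$ form no acute angles, $\rho_\uf\in\R_{\ge0}S$. Hence $\inf{\bf v}>0$ by (\ref{growth}). Bernstein's invariant Sobolev lemma \cite[Sect.~3.4]{B} gives
\begin{equation}\label{sobolev}
|\Phi(z)|^p\,{\bf v}(z)\to0\qquad(z\to\infty)
\end{equation}
for every smooth vector $\Phi$ of $L^p(Z)$. So these vectors vanish at infinity, which by \cite{KSS1} happens only if $H$ is reductive. In the wavefront case $\rho_\uf\le0$ on $\af_Z^-$, hence $\rho_\uf=0$ on the edge.
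\end{proof}

\begin{lemma}\label{vanish}
Let $0\ne\eta\in(V^{-\infty})^H$ and $p<\infty$, and suppose $m_{v,\eta}\in L^p(Z)$ for all $v\in V^\infty$. Then $H$ is reductive and all $m_{v,\eta}$ vanish at infinity.
\end{lemma}

\begin{proof}
Suppose $0\neq X\in\af_{Z,E}$. The group $\exp\R X$ acts on $(V^{-\infty})^{\hf}$, which is finite dimensional \cite{KO}. So $t\mapsto m_{v,\eta}(\exp(tX)\cdot z_0)$ is an exponential polynomial, non-zero if $\eta(v)\ne0$. By (\ref{growth}), $\exp(tX)\cdot z_0$ leaves every compact set as $t\to\pm\infty$. By (\ref{sobolev}), the product of our exponential polynomial with $e^{-2t\rho_\uf(X)/p}$ then tends to $0$ at both ends of $\R$, which is impossible. Hence $\af_{Z,E}=0$, and Lemma \ref{reductive} and (\ref{sobolev}) apply.
\end{proof}

\subsection{Induced representations}

Here $Q=LU\supset P$ can be any parabolic subgroup. If $\nu\in\af_\C^*$ is orthogonal to the roots of $L$, then $a^\nu$ extends to a character of $Q$ which is trivial on $ML_{\rm n}U$. Let $G$ act by right translations on
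$$I(\nu)=\{\varphi\in C^\infty(G)\mid\varphi(qg)=q^\nu\varphi(g)\}.$$
Integration over $K$ pairs $I(\nu)$ invariantly with $I(2\rho_\uf-\nu)$. If $\re\nu=\rho_\uf$, then $I(\nu)$ is a finite sum of irreducible unitarizable representations. We need generic irreducibility along a prescribed line, and include a proof.

\begin{lemma}\label{irreducible}
Suppose that the roots orthogonal to $\mu\in\af^*$ are exactly those of $L$. Then $I(\nu+s\mu)$ is irreducible for all but countably many $s\in\C$.
\end{lemma}

\begin{proof}
Realize the representations on $(K\cap L)\backslash K$. An element $X\perp\mathfrak k$ acts by $D_X+s\,c_X$, where $D_X$ does not depend on $s$ and $c_X(k)=\mu(\Ad(k)X)$, with $\mu$ extended by orthogonal projection. The $c_X$ separate the points of $(K\cap L)\backslash K$, so their products span the $K$-finite functions. The vector $X_1\cdots X_m\cdot1$ is a polynomial in $s$ with leading coefficient $c_{X_1}\cdots c_{X_m}$. Hence each $K$-isotypic subspace lies in $\mathcal U(\gf)\cdot1$ for all but finitely many $s$. The same holds for the dual family. Outside a countable set the unique $K$-fixed line is thus cyclic in the module and in its dual, which gives irreducibility.
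\end{proof}

\section{Bounds on wavefront spaces}\label{bounds}

Let $(\pi,E)$ be a Banach representation of $G$. We write $\|v\|_k$ for the Sobolev norms on $E^\infty$ and $\|\eta\|_{-k}$ for their duals. For $w\in E'$ let $\|w\|_l$ be the largest norm of $w\circ\pi(u)$, where $u$ runs over the monomials of degree $\le l$ in a basis of $\gf$.

The next proposition is a real counterpart of the wavefront argument for $p$-adic groups, see \cite{SV}. A transfer of decay without loss was recently obtained for horospheres in $\Gamma\backslash G$ by Edwards \cite{Ed}.

\begin{prop}\label{transfer}
Let $PH$ be open, and suppose that
\begin{equation}\label{theta}
|w(\pi(a^{-1})v)|\le\Theta(a)\|v\|_l\|w\|_l\qquad(a\in A^-)
\end{equation}
whenever $v\in E^\infty$ and $\|w\|_l<\infty$. For every $k$ there are $n$ and $C$ such that
$$|m_{v,\eta}(a\cdot z_0)|\le C\,\Theta(a)\|v\|_n\|\eta\|_{-k}\qquad(a\in A^-)$$
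for all $v\in E^\infty$ and all $H$-fixed $\eta$. For unitary $\pi$, the numbers $n$ and $C$ can be chosen independently of $\pi$.
\end{prop}

\begin{proof}
We use left Haar measure on $P$, and put $r=k+l$. For $\psi\in C_c^r(P)$ let $\eta_\psi=\eta\circ\pi(\psi)$. Fix $\vartheta\in C_c^\infty(H)$ of integral $1$. Then $\eta_\psi=\eta\circ\pi(\Psi)$, where $\Psi\in C_c^r(G)$ is the push-forward of $\vartheta\otimes\psi$ under the submersion $H\times P\to G$. Hence
\begin{equation}\label{smoothing}
\|\eta_\psi\|_l\le C\|\psi\|_{C^r}\|\eta\|_{-k}
\end{equation}
for $\psi$ supported in a fixed compact set.

Let $\varphi\in C_c^r(P)$. For every $b\in P$, left invariance gives
$$\pi(a^{-1})\pi(\varphi)=\int_P\varphi(aba^{-1}y)\,\pi(b)\pi(a^{-1}y)\,dy.$$
Integrating in $b$ against some $\chi\in C_c^\infty(P)$ of integral $1$, we find
$$\eta(\pi(a^{-1})\pi(\varphi)v)=\int_P\eta_{\psi_{a,y}}\big(\pi(a^{-1})\pi(y)v\big)\,dy,
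\qquad\psi_{a,y}(b)=\chi(b)\varphi(aba^{-1}y).$$
Conjugation by $a\in A^-$ does not expand $P$. So the $\psi_{a,y}$ are bounded in $C^r$, and they vanish unless $y$ lies in a fixed compact set. By (\ref{theta}) and (\ref{smoothing}) the integral is at most $C\Theta(a)\|v\|_l\|\eta\|_{-k}$.

Finally, a parametrix for a high power of a Laplacian on $P$ provides $\varphi_1,\varphi_2\in C^r_c(P)$ and $u\in\mathcal U(\mathfrak p)$, independent of $\pi$, such that $v=\pi(\varphi_1)\pi(u)v+\pi(\varphi_2)v$ for all $v\in E^\infty$.
\end{proof}

\begin{lemma}\label{cocompact}
Let $\eta\ne0$ and let $H'\subset H_\eta$ be closed and unimodular. If all $m_{v,\eta}$ lie in $L^p(G/H')$ and vanish at infinity there, then $(V,\eta)$ is $p$-integrable.
\end{lemma}

\begin{proof}
The $m_{v,\eta}$ are constant on the fibres of $G/H'\to Z_\eta$, so $H_\eta/H'$ is compact. The invariant measure on $G/H'$ thus pushes forward to one on $Z_\eta$.
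\end{proof}

\begin{theorem}\label{sufficient}
Let $Z$ be real spherical and wavefront, let $V$ be irreducible and $p$-integrable, and let $\eta\in(V^{-\infty})^H$. Then $(V,\eta)$ is $p$-integrable and all $m_{v,\eta}$ are bounded.
\end{theorem}

\begin{proof}
We may assume $\eta\neq0$. Let $J$ be the connected normal subgroup whose Lie algebra is the sum of the center of $\gf$ and the simple ideals that annihilate $V$. Let $\gf'$ be the complementary ideal and $\rho'$ its half sum of positive roots. The group $J$ acts by a character, which is unitary because translations preserve $L^p$-norms. Its kernel $J\cap G_V$ is cocompact in $J$ and of finite index in $G_V$. Thus the absolute values of the $K$-finite coefficients are in $L^p(G/J)$.

By \cite{CM} this amounts to strict inequalities for the leading exponents, and the coefficients are $O(a^{(2/p+\epsilon)\rho'})$ on $A^-$ for some $\epsilon>0$. Such a bound extends to smooth vectors, with continuous seminorms as constants \cite{Sun}. Hence (\ref{theta}) holds in a Hilbert globalization with $\Theta(a)=Ca^{(2/p+\epsilon)\rho'}$. Proposition \ref{transfer}, applied to the groups $xHx^{-1}$ with $x\in F$, gives
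\begin{equation}\label{decay}
|m_{v,\eta}(bax\cdot z_0)|\le C_{v,B}\,a^{(2/p+\epsilon)\rho'}\qquad(b\in B,\ a\in A^-)
\end{equation}
for every compact $B$.

By Lemma \ref{reductive} the group $H$ is reductive. So is $HJ$, and $G/HJ$ is unimodular. As $Z$ is wavefront, for large $B$ the space $G/HJ$ is covered by the images of the sets $B\gamma x$, where $x\in F$ and $\log\gamma$ runs over the points in $\af^-$ of a lattice in $\af\cap\gf'$. By \cite[Lemma~4.4]{KKSS} such an image has volume $O(\vol_G(B\gamma B'))=O(\gamma^{-2\rho'})$, with $B'$ compact. Now (\ref{decay}) shows that $|m_{v,\eta}|$ lies in $L^p(G/HJ)$ and vanishes at infinity there. The group $H'=HJ\cap H_\eta$ is the kernel of a character of $HJ$ and is cocompact in $HJ$. Lemma \ref{cocompact} applies to it.
\end{proof}

\begin{rmk}
Let $G$ be connected and simple with property (T). By \cite{Co}, (\ref{theta}) holds with one and the same $\Theta(a)=Ca^{\epsilon\rho}$ for all unitary representations without invariant vectors. For wavefront $Z$ the proof above therefore gives
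$$\|m_{v,\eta}\|_{L^p(Z)}\le C\|v\|_n\|\eta\|_{-k}$$
for all of them, irreducible or not. Here $p$ depends only on $G$, while $n$ and $C$ depend only on $Z$ and $k$.
\end{rmk}

\section{Necessary conditions for property (I)}\label{necessary}

We no longer assume that $Z$ is real spherical.

\begin{lemma}\label{finite}
Let $V$ be irreducible. Suppose that for each $\eta\in(V^{-\infty})^H$ there are a closed unimodular subgroup $H'\subset H_\eta$ and $p\in[1,\infty]$ such that $m_{v,\eta}\in L^p(G/H')$ for all $v\in V^\infty$. Then $\dim(V^{-\infty})^H<\infty$.
\end{lemma}

\begin{proof}
Fix $0\ne v_0\in V$. By the Casselman--Wallach theorem \cite{BK}, the map $\varphi\mapsto\pi(\varphi)v_0$ from the rapidly decreasing functions on $G$ to $V^\infty$ is onto, hence open. So
$$q(v)=\inf\{\|\varphi\|_{L^1(G)}\mid\pi(\varphi)v_0=v\}$$
is a continuous seminorm. The seminorm $q_\eta(v)=\|m_{v,\eta}\|_{L^p(G/H')}$ is $G$-invariant. It is lower semicontinuous on a Fr\'echet space, hence continuous. It follows that $q_\eta\le q_\eta(v_0)\,q$.

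The local Sobolev lemma on $G$ gives $|\eta(v)|\le C_\eta\sum_uq_\eta(\pi(u)v)$, summed over the monomials of degree $\le\dim G+1$. Thus every $\eta$ is continuous for the single seminorm $q_1(v)=\sum_uq(\pi(u)v)$. As $V^\infty$ is nuclear, there is a continuous seminorm $q_2\ge q_1$ whose unit ball is precompact for $q_1$. The space $(V^{-\infty})^H$ is complete for both dual norms, and the identity map from $q_1^*$ to $q_2^*$ is a compact bijection. Hence the space is finite dimensional.
\end{proof}

Next we construct functionals. By Lemma \ref{rho} there are $f_1,\dots,f_r\in\Pc$ and $s_j\in\R$ with $\sum s_j\lambda_{f_j}=\rho_\uf$. Put $\lambda=\sum\lambda_{f_j}$. For $\re\zeta$ large,
\begin{equation}\label{kernel}
\eta(\varphi)=\int_K\varphi(k)\prod_jf_j(k\cdot z_0)^{s_j+\zeta}\,dk
\end{equation}
is an $H$-fixed functional on $I(\rho_\uf-\zeta\lambda)$. As a distribution on $K$ it continues meromorphically to $\zeta\in\C$ by \cite{At}. The continuation remains $H$-fixed, and it is given by the same kernel where $\prod f_j\ne0$. In particular, if $\zeta\in i\R$ is not a pole, we obtain a non-zero $H$-fixed functional on a unitary representation.

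Kobayashi and Oshima \cite{KO} proved that finite multiplicity for all irreducible admissible representations forces $Z$ to be real spherical. For unimodular $Z$ the unitary ones suffice.

\begin{prop}\label{spherical}
If $\dim(V^{-\infty})^H<\infty$ for all irreducible unitarizable $V$, then $Z$ is real spherical.
\end{prop}

\begin{proof}
Otherwise $\Pc$ contains two linearly independent functions of the same weight, by \cite[Prop.~3.7]{KKS}. We include them in our list as $f_1,f_2$. For each $k\in\mathbb N$ we may then replace $(s_1,s_2)$ by $(s_1+k,s_2-k)$ in (\ref{kernel}). Choose $\zeta\in i\R$ outside the countably many poles of these families. Since $f_1/f_2$ is not constant, we get infinitely many linearly independent $H$-fixed functionals on $I(\rho_\uf-\zeta\lambda)$. One of its finitely many irreducible summands contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
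By Lemma \ref{finite} and Proposition \ref{spherical}, $Z$ is real spherical. Suppose $H$ is not reductive. By Lemma \ref{reductive} there is $b\in\exp\af_{Z,E}$ with $b^{\rho_\uf}>1$. As $b$ normalizes $\hf$, we have $f(gb\cdot z_0)=b^{\lambda_f}f(g\cdot z_0)$ for $f\in\Pc$, first for $g$ near $1$ and then for all $g$. Take $\eta$ as in (\ref{kernel}) with $\zeta\in i\R$, restricted to an irreducible summand on which it is non-zero. Then $\eta\circ\pi(b^{-1})=c\eta$ with $|c|=b^{\rho_\uf}>1$.

It follows that $b$ normalizes $H_\eta$. Right translation by $b$ multiplies the invariant measure on $Z_\eta$ by a constant, and it multiplies $m_{v,\eta}$ by $c$. The integrals of $|m_{v,\eta}|^p$ over the sets $\{|c|^k\le|m_{v,\eta}|<|c|^{k+1}\}$, $k\in\mathbb Z$, thus form a two-sided geometric progression. For $v\neq0$ their sum is infinite, contrary to property (I).
\end{proof}

\section{Necessity of the wavefront condition}\label{wavefront}

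\begin{prop}\label{bad}
Let $Z$ be real spherical but not wavefront. Then there are an irreducible $V$, $p$-integrable for some $p$, and $\eta\in(V^{-\infty})^H$, such that $H_\eta$ is algebraic and some $m_{v,\eta}$ is unbounded.
\end{prop}

\begin{proof}
The image of $\af^-$ is a proper rational subcone of $\af_Z^-$. So there are $X\in\af_Z^-$ and a rational $\mu_0\in\af_Z^*$ which is a non-negative combination of positive roots and has $\mu_0(X)>0$. For a suitable small rational $\epsilon>0$, the weight $\mu_0+\epsilon\rho_\uf$ is positive on $X$ and orthogonal to no root of $\uf$. A positive multiple $\mu$ of it has the form $\lambda_{f_1}-\lambda_{f_2}$ with $f_1,f_2\in\Pc$. Note that $\mu$ vanishes on the center and on the ideals of $\gf$ contained in $\lf$. On every other simple ideal it is a strictly positive combination of the simple roots, since $\rho_\uf$ is.

Take $s>0$ so small that $f_2^{-s}$ is integrable on $K$ and $\rho-s\mu$ is dominant. By Lemma \ref{irreducible} we can also arrange that $V^\infty=I(2\rho_\uf-s\mu)$ is irreducible. Let ${\bf a}:NAK\to A$ be the projection. The $K$-finite coefficients of $V$ at $a^{-1}$, for $a\in A^-$, are dominated by
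$$\int_K{\bf a}(ka)^{s\mu}dk\le a^{s\mu-\rho}\int_K{\bf a}(ka)^{\rho}dk\le Ca^{s\mu}(1+\|\log a\|)^{C}.$$
Here we used Kostant's convexity theorem and Harish-Chandra's estimate for $\Xi$. The center and the ideals contained in $\lf$ act trivially. Hence $V$ is $p$-integrable for large $p$.

Let $\eta$ be integration over $K$ against $\kappa=(f_1/f_2)^s$. Then $H_\eta$ is the stabilizer of the rational function $f_1/f_2$ under right translations. It is algebraic and contains $H$. For the vector $v$ which is $1$ on $K$ we have
$$m_{v,\eta}(z)=\int_K\kappa(kz)\,dk\ge w_{f_2}(z)^{-s}\int_Kf_1(kz)^sdk\ge c\,\Big(\frac{w_{f_1}(z)}{w_{f_2}(z)}\Big)^s$$
with $c>0$. The last step holds because the functions $k\mapsto f_1(kz)$ lie in a fixed finite dimensional space. By (\ref{growth}) the right side grows like $e^{ts\mu(X)}$ along $z=\exp(tX)\cdot z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
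By Theorem \ref{sufficient}, (1) implies (2) and (4). Clearly (2) implies (3). Assume (3) or (4). Lemma \ref{finite} then applies to every irreducible unitarizable $V$, so $Z$ is real spherical by Proposition \ref{spherical}. If $Z$ is not wavefront, the pair of Proposition \ref{bad} violates (4). It also violates (3), by Lemma \ref{vanish} applied to the real spherical space $Z_\eta$.
\end{proof}

\begin{theorem}\label{simple}
Let $\gf$ be simple and non-compact, and let $H$ be connected. Then $Z$ is real spherical and wavefront if and only if, for every infinite dimensional irreducible unitarizable $V$ and every $\eta\in(V^{-\infty})^H$, there is $p<\infty$ with $m_{v,\eta}\in L^p(Z)$ for all $v\in V^\infty$.
\end{theorem}

\begin{proof}
The condition holds on wavefront spaces by the proof of Theorem \ref{sufficient}, where now $J=\{1\}$. Conversely, assume the condition and $\hf\ne\gf$. Then $Z$ is real spherical by Lemma \ref{finite} and Proposition \ref{spherical}. Since $\rho_\uf\ne0$, the unitary representations in (\ref{kernel}) have no finite dimensional summands. So $H$ is reductive by Lemma \ref{vanish}.

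Let $H^\star\supset H$ be connected, with $\hf^\star$ a maximal proper reductive subalgebra. By \cite[Lemma~1.4]{KKPS}, and by Kr\"amer's list \cite{Kr} if $\gf$ is complex, $G/H^\star$ is symmetric or of one of the types $G_2/\SL(3)$ and $\SO(7)/G_2$. In the latter cases the compression cone is a half-line. Thus $G/H^\star$ is wavefront. Now (\ref{kernel}) for $G/H^\star$ yields a non-zero $H^\star$-fixed $\eta$ on an infinite dimensional irreducible unitary representation. Its coefficients vanish at infinity on $Z$ by Lemma \ref{vanish}, so $H^\star/H$ is compact.

Averaging over $H^\star/H$ makes any $f\in\Pc$ right $H^\star$-invariant without changing $\lambda_f$. Let $\mu\in\af_Z^*$ be rational with $\mu\le0$ on $\af^-$. A positive multiple of $\mu$ equals $\lambda_{f_1}-\lambda_{f_2}$ with $H^\star$-invariant $f_1,f_2$. By (\ref{growth}) for $G/H^\star$, the quotient $w_{f_1}/w_{f_2}$ is bounded. By (\ref{growth}) for $Z$ we get $\mu\le0$ on $\af_Z^-$. Hence $Z$ is wavefront.
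\end{proof}

\section{Property (I) without the wavefront condition}\label{beyond}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Let $G=\Sp(n,\R)$ act on $\R^2\oplus\R^{2n-2}$, and let $H=\SO(2)\times\Sp(n-1,\R)$. The complexified pair is spherical \cite{Kr}. The normalizer of $H$ preserves both summands, so it equals $H$.

Let $V^\infty$ consist of the smooth even functions on $\R^{2n}\setminus\{0\}$ which are homogeneous of degree $-s$, where $\re s=n$. This representation is unitarizable, and by Lemma \ref{irreducible} we can choose $s\ne n$ so that it is irreducible. Let $\eta$ be integration over the unit circle in $\R^2$. Let $v(x)=|x|^{-s}$, and let $a_t$ act by $\operatorname{diag}(e^t,e^{-t})$ on $\R^2$ and trivially on $\R^{2n-2}$. The substitution $\cot\theta=e^{-2t}u$ gives
\begin{align*}
m_{v,\eta}(a_t\cdot z_0)&=\int_0^{2\pi}(e^{2t}\cos^2\theta+e^{-2t}\sin^2\theta)^{-s/2}d\theta\\
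&=2e^{(s-2)t}\int_\R(1+u^2)^{-s/2}(1+e^{-4t}u^2)^{s/2-1}du.
\end{align*}
For $t\ge0$ the last integrand is dominated by $(1+u^2)^{-1}$. As $t\to\infty$ the integral tends to $\sqrt\pi\,\Gamma(\frac{s-1}2)/\Gamma(\frac s2)\ne0$. Thus $m_{v,\eta}$ does not vanish at infinity on $Z$, and it is unbounded if $n\ge3$.

The group $H_\eta$ preserves the support of $\eta$ in projective space, so it lies in $\SL(2,\R)\times\Sp(n-1,\R)$. It is not all of this group, because $m_{v,\eta}(a_t\cdot z_0)$ is not constant. As $\SO(2)$ is maximal in $\SL(2,\R)$, we have $H_\eta=H$. By Lemma \ref{vanish}, $(V,\eta)$ is not $p$-integrable for any $p$.
\end{proof}

By \cite[Lemma~7.2]{KKSS} already the coefficient of the $K$-fixed vector $v$ lies in no $L^p(Z)$ with $p<\infty$. So the example also applies to the version of property (I) in \cite{KSS0}, which involves $K$-fixed vectors only.

\subsection{Small representations}

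From now on $Z$ is one of the spaces in Theorem \ref{thmB}(3). Thus $G$ is the split group $\Spin(n)$ over $\Kb=\R$ or $\C$, with $n=8$ or $9$. Put $d=\dim_\R\Kb$. We use the standard coordinates $e_1,\dots,e_4$ and simple roots $\alpha_1,\dots,\alpha_4$. By \cite{Kr} and \cite{BP} the simple roots of $L$ and the spherical roots, up to scaling, are
$$\begin{array}{lll}
n=8:&\alpha_2,&S=\{e_1-e_4,\ e_1+e_4,\ e_2+e_3\},\\
n=9:&\alpha_2,\alpha_3,&S=\{e_1,\ e_2+e_3+e_4\}.
\end{array}$$
In both cases $S$ is a basis of $\af_Z^*$. The weight $2\alpha_1+\alpha_2$, respectively $3\alpha_1+2\alpha_2+\alpha_3$, lies in $\af_Z^*$ but not in $\R_{\ge0}S$. Hence $Z$ is not wavefront. The group $H$ is contained in a symmetric subgroup $H^\star=\Spin(n-1)$.

Let $X_{ij}$ be the basis of $\sof(n,\C)$ attached to an orthonormal basis of $\C^n$. The elements
\begin{equation}\label{pfaff}
X_{ij}X_{kl}-X_{ik}X_{jl}+X_{il}X_{jk}\qquad(i<j<k<l)
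\end{equation}
span a copy of $\bigwedge^4\C^n$ in the enveloping algebra. We call $V$ {\it small} if they annihilate $V$, for each simple factor of $\gf_\C$.

\begin{lemma}\label{small}
If $V$ is small, then every $\eta\in(V^{-\infty})^H$ is fixed by $H^\star$.
\end{lemma}

\begin{proof}
We argue for one simple factor of $\gf_\C$ at a time. Filter $W=\mathcal U(\hf^\star)\eta$ by degree. The graded module is cyclic over the symmetric algebra, and it is killed by $\hf$ and by the symbols of (\ref{pfaff}). So it is supported on the matrices of rank $\le2$ in the orthocomplement of $\hf_\C$ in $\sof(n-1,\C)$. For $n=8$ this orthocomplement consists of the cross products $y\mapsto x\times y$ on $\C^7$. For $n=9$ it consists of the multiplications by imaginary octonions $x$ on $\C^8$. In both cases the rank is at least $4$ for $x\ne0$. Hence $W$ is finite dimensional.

Let $(\lambda_1,\lambda_2,\dots)$ be the highest weight of a summand of $W$. The element (\ref{pfaff}) for the subalgebra $\sof(4)$ with roots $\pm e_1\pm e_2$ is a multiple of the difference of its two Casimir elements. It acts on the highest weight vector by a non-zero constant times $(\lambda_1+1)\lambda_2$. So $\lambda_2=0$, and the summand is a space of harmonic polynomials on $\C^{n-1}$. It contains a non-zero $\hf$-fixed vector. As the compact form of $H$ is transitive on the sphere $S^{n-2}$, the summand is trivial.
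\end{proof}

\subsection{Decay of the other representations}

Let $a_t\in A^-$ be given by $e_1(a_t)=e^{-t}$ and $e_i(a_t)=1$ for $i>1$. The first step in the next proof is the purity of rank of Howe \cite{Ho} and Li \cite{Li}, which we prove in the form needed here.

\begin{lemma}\label{rank}
Let $\pi$ be irreducible unitary and not small. For all smooth vectors $v,w$,
$$\langle\pi(a_t^{-1})v,w\rangle=o(e^{-dt})\qquad(t\to\infty).$$
\end{lemma}

\begin{proof}
Let $N_1$ be the abelian group with roots $e_i+e_j$. We identify its dual with the alternating $4\times4$ matrices $\xi$ over $\Kb$. Let $\Es$ be the spectral measure of $\pi|_{N_1}$, and put $\Pi=\Es(\{\Pf\xi=0\})$.

{\it Step 1: we may assume $\Pi=0$.} The maximal parabolic subgroup with simple roots $\alpha_1,\alpha_2,\alpha_3$ normalizes $N_1$ and scales $\Pf$, so it commutes with $\Pi$. Let $G_1$ be the semisimple subgroup with roots in the span of $e_3,e_4$. Let $N_2$ be the Heisenberg group whose roots have positive inner product with $e_1+e_2$. Then $N_1\subset G_1N_2$. The center of $N_2$ has no fixed vectors \cite{HM}. By the Stone--von Neumann theorem, $\pi|_{G_1N_2}$ is a direct integral over $c\in\Kb^\times$ of representations $\omega_c\otimes\sigma_c$. Here $\omega_c$ is the oscillator representation with central character $c$, and $\sigma_c$ is a representation of a double cover of $G_1$.

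In $\omega_c$ the operator $\Pf\xi$ commutes with $N_2$, hence is a scalar. It is rescaled by the split torus of $G_1$, hence is zero. In $\omega_c\otimes\sigma_c$ we therefore have $\Pf\xi=cy$, where $y$ is the spectral parameter of $\sigma_c$ on the root group of $e_3+e_4$. So $\Pi$ acts in the second factor, as the projection onto the vectors fixed by this root group. These vectors are fixed by the normal subgroup of $G_1$ which it generates \cite{HM}. Thus $\Pi$ commutes with $G_1$, hence with $G$, and $\Pi$ is $0$ or $1$.

If $\Pi=1$, the Pfaffian in $\mathcal U(\mathfrak n_1)$ annihilates $V$. It is a highest weight vector of $\bigwedge^4\C^n$. For $n=9$ it generates this module. For $n=8$ it does so together with its image under the automorphism $e_4\mapsto-e_4$, which fixes $a_t$. As $\pi$ is not small, we have $\Pi=0$, possibly after twisting by that automorphism.

{\it Step 2: an estimate on shells.} Write $\xi=(\xi',\xi'')$, where $\xi'$ is the first row and $\xi''$ the lower $3\times3$ block. One of $a_t^{\pm1}$, call it $b_t$, acts by $\xi\mapsto(e^t\xi',\xi'')$. By the symmetry in $v$ and $w$ it suffices to treat $b_t$. Let $K_1$ be the standard maximal compact subgroup of $\SL(4,\Kb)\subset G$. The largest singular value of an alternating matrix occurs at least twice. Hence for $\xi\neq0$ and $\delta>0$,
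\begin{equation}\label{angle}
\vol\{k\in K_1: |(k\xi)'|\le\delta|\xi|\}\le C\delta^{2d}.
\end{equation}
By Hodge duality the same holds for $(k\xi)''$.

Let $Y_j=\{e^j\le|\xi|<e^{j+1}\}$. Suppose that $v=\Es(Y_j)v$ and $w=\Es(Y_l)w$ are $K_1$-isotypic of types $\tau$ and $\tau'$. The spectral measures of an orthonormal basis of the span of $K_1v$ add up to a $K_1$-invariant measure on $Y_j$ of mass at most $(\dim\tau)^2$. So for every Borel set $Y$,
$$\|\Es(Y)v\|\le\dim\tau\,\|v\|\sup_{\xi\in Y_j}\vol\{k: k\xi\in Y\}^{1/2},$$
and likewise for $w$. Take $Y=Y_j\cap b_t^{-1}Y_l$. On $Y$ we have $|\xi'|\le e^{l-j+1-t}|\xi|$, and on $b_tY$ we have $|\xi''|\le e^{j-l+1}|\xi|$. With (\ref{angle}) we obtain
\begin{equation}\label{shell}
|\langle\pi(b_t)v,w\rangle|\le\|\Es(Y)v\|\,\|\Es(b_tY)w\|\le Ce^{-dt}\dim\tau\dim\tau'\,\|v\|\|w\|,
\end{equation}
with $C$ independent of $j,l,\tau,\tau'$. Moreover $\Pf(b_t\xi)=e^t\Pf\xi$, so that $|\Pf|\le Ce^{2l-t}$ on $Y$. On the right of (\ref{shell}) we may thus replace $v$ by $\Es(\{|\Pf|\le Ce^{2l-t}\})v$, which tends to $\Pi v=0$. The left side is therefore $o(e^{-dt})$.

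{\it Step 3: summation.} Let $v$ be smooth. The norms of $v_j=\Es(Y_j)v$ decay exponentially as $j\to+\infty$, by smoothness. They also do so as $j\to-\infty$. Indeed, by \cite{HM,CM,Sun} we have $|\langle\pi(\exp X)v,v\rangle|\le C(1+|X|)^{-\epsilon}$ on $\mathfrak n_1$ for some $\epsilon\in(0,1)$. Integration against Gaussians then gives $\|\Es(\{|\xi|\le\delta\})v\|^2\le C\delta^\epsilon$. The norms of the isotypic components $v_\tau$ decay rapidly. The joint components satisfy $\|v_{j,\tau}\|^2\le\|v_j\|\|v_\tau\|$, whence $\sum_{j,\tau}\dim\tau\,\|v_{j,\tau}\|<\infty$. The same holds for $w$. The lemma follows from Step 2 by dominated convergence.
\end{proof}

By an {\it exponent functional of weight $\mu\in\af_\C^*$} we mean a non-zero $\overline N$-fixed $\ell\in V^{-\infty}$ with $\ell\circ\pi(a^{-1})=a^\mu\ell$ for $a\in A$. We write $\mu=d\sum\mu_ie_i$.

\begin{lemma}\label{exponents}
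Let $\pi$ be irreducible unitary and not small, and let $\ell$ be an exponent functional of weight $\mu$. Then $\re\mu_1>1$. If $\ell$ is fixed by the group $\SL(2,\Kb)$ attached to $\alpha_2$, then also $\re\mu_2>0$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(P)$ the functional $\ell\circ\pi(\psi)$ is given by a smooth vector, by (\ref{smoothing}) with $\overline N$ in place of $H$. We have
$$\ell(\pi(\psi)\pi(a_t^{-1})v)=a_t^\mu\int_P\psi(y)\,\ell(\pi(a_tya_t^{-1})v)\,dy.$$
If $\ell(v)\ne0$ and $\psi\ge0$ has integral $1$ and small support near $1$, the integral stays away from $0$ for $t\ge0$. Lemma \ref{rank} gives $\re\mu_1>1$.

For the second assertion suppose $\re\mu_2\le0$, so that $\re(\mu_1-\mu_2)>1$. Consider the group $\SL(3,\Kb)$ attached to $\alpha_1,\alpha_2$. On it $\ell(\pi(g)v)$ depends only on the first row of $g$. This defines a smooth function $\varphi_v$ on $\Kb^3\setminus\{0\}$, positively homogeneous of degree $-d(\mu_1-\mu_2)$. Hence
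$$\ell'(v)=\int_\Kb\varphi_v(x,1,0)\,dx$$
converges absolutely. This is the standard intertwining integral for $\alpha_1$. So $\ell'$ is $\overline N$-fixed, and its weight has coordinates $(\mu_2+1,\mu_1-1,\mu_3,\mu_4)$. By the first assertion $\ell'=0$.

Applying this to the translates of $v$, we see that $\varphi_v$ has integral zero over every affine $\Kb$-line in the plane $\{(1,x,y)\}$. The same holds for its partial derivatives in this plane. Those of high order are integrable over the plane, so their Fourier transforms vanish. Thus $\varphi_v(1,x,y)$ is a polynomial in the real coordinates. It decays, hence is zero. In particular $\ell(v)=\varphi_v(1,0,0)=0$ for all $v$, a contradiction.
\end{proof}

\subsection{Property (I) for the four spaces}

We need the following result from \cite[Sects.~6--7]{KKS2}, which applies because the complexification of $Z$ is spherical. For $v\in V$ and $x\in F$, the function $m_{v,\eta}(ax\cdot z_0)$ expands deep in $A_Z^-$ into terms $a^\mu$ times a polynomial in $\log a$. As $v$ and $x$ vary, all $\mu$ lie in $\mathcal E+\R_{\ge0}S$ for a finite set $\mathcal E\subset\af_{Z,\C}^*$ of leading exponents. If $\Lambda\in\af_Z^*$ and $\re\mathcal E\subset\Lambda+\R_{\ge0}S$, then
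\begin{equation}\label{leading}
|m_{v,\eta}(ax\cdot z_0)|\le q(v)\,a^\Lambda(1+\|\log a\|)^{C}\qquad(a\in A_Z^-,\ v\in V^\infty)
\end{equation}
for a continuous seminorm $q$.

Deep in the cone, $\Ad(ax)\hf$ tends to $\overline\uf+\lf\cap\hf$. The coefficient of a leading exponent $\mu$, as a function of $v$, consequently vanishes on $(\overline\uf+\lf\cap\hf)V$. It is continuous by Frobenius reciprocity and the Casselman--Wallach theorem. Hence $\mu$ is the weight of an exponent functional fixed by $L_{\rm n}$.

\begin{proof}[Proof of Theorem \ref{thmB}(3)]
Let $\pi$ be irreducible unitary and $0\ne\eta\in(V^{-\infty})^H$. If $\pi$ is small, then $\eta$ is fixed by a symmetric subgroup by Lemma \ref{small}, and Theorem \ref{sufficient} applies. For $n=8$ the group $H$ is fixed pointwise by a triality automorphism, so the same argument works if a triality twist of $\pi$ is small.

Assume that neither case occurs, and let $\mu\in\mathcal E$. The coefficient of $e_2+e_3$, respectively $e_2+e_3+e_4$, in the expansion of $\mu$ in the basis $S$ is $d\mu_2$. It has positive real part by Lemma \ref{exponents}. For $n=9$ the other coefficient is $d\mu_1$, which has positive real part as well. For $n=8$, the diagram automorphism of order three preserves $\overline N$, fixes $\alpha_2$ and permutes $S$ cyclically. Lemma \ref{exponents} for the twists of $\pi$ shows that the other two coefficients have positive real part.

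So (\ref{leading}) holds with a strictly positive combination $\Lambda$ of the spherical roots. By (\ref{polar}) and (\ref{growth}), all $m_{v,\eta}$ vanish at infinity. They lie in $L^p(Z)$ as soon as $p\Lambda-2\rho_\uf$ is negative on $\af_Z^-\setminus\{0\}$. Lemma \ref{cocompact} completes the proof.
\end{proof}

\end{document}
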